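\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\A}{\Rightarrow}
\newcommand{\leads}{\rightsquigarrow}
\newcommand{\emb}{\sqsupseteq}
\newcommand{\vep}{\varepsilon}
\newcommand{\I}[1]{[\![#1]\!]}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\SN}{\mathrm{SN}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\va}{{\vec{\alpha}}}
\newcommand{\ms}{\mathsf}
\newcommand{\mi}{\mathit}

\begin{document}

\title{Computability Closure:\\ Beyond Positive Data Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Mendler's theorem says that pattern matching on a simple recursive type
preserves termination if and only if the type is positive. We study the
same question for polymorphic nested data types in System~F. There,
positivity is not necessary, and the absence of negative cycles is not
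sufficient, because Yablo's paradox can be typed. We give a condition,
coherence, under which the computability closure is correct with every
constructor argument accessible. It is also necessary whenever recursive
occurrences contain no quantified variable. For a class that includes
the usual nested types with one parameter, coherence is moreover
equivalent to the termination of $\beta$-reduction with projections
alone. On this class, termination is decidable in polynomial time for
one parameter, and undecidable for two.
\end{abstract}


\section{Introduction}

Termination proofs for the combination of $\beta$-reduction and
rewriting mostly rest on the computability predicates of William Tait
\cite{tait67} and Jean-Yves Girard \cite{girard89}. The general schema of
Jean-Pierre Jouannaud and Mitsuhiro Okada \cite{jouannaud91} turned this
method into a syntactic criterion, later reformulated by means of the
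{\em computability closure} \cite{blanqui02}: a rule is accepted if its
right-hand side can be built from the arguments of its left-hand side by
operations that preserve computability. Fr\'ed\'eric Blanqui extended the
closure to several forms of matching and related it to path orderings
\cite{blanqui07,blanqui16}. This line of work led to the computability
path ordering \cite{blanqui15}.

The delicate operation is the one that pattern matching requires, namely
taking an argument of a constructor. For simple types, Nax Paul Mendler
determined when it is safe: recursive types preserve termination if and
only if they are positive \cite{mendler87,mendler91}. Indeed, a
constructor $c:(B\A C)\A B$ and its projection suffice to type
self-application.

The data types of programming languages and proof assistants have
parameters, and may be {\em nested}, that is, refer to themselves at
other parameters \cite{bird98}. Positivity remains sufficient in rich
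type disciplines, as shown by Andreas Abel and Ralph Matthes
\cite{abel04} and by Fr\'ed\'eric Blanqui \cite{blanqui05}. But Mendler's
converse is lost, since a negative occurrence at a different parameter
does not give self-application. Negative occurrences are known to be
harmless when an index decreases \cite{jacobrao18,ferrarini26}, or when
matching is replaced by iteration in Mendler's style \cite{abel05}. To
our knowledge, no exact criterion has been given for matching on nested
types.

The natural guess is that termination fails only if some instance of a
data type depends negatively on itself. This guess is wrong. Consider
the type $\ms{Y}\alpha$ with the constructors
\[
\ms{leaf}:\alpha\A\ms{Y}\alpha,\qquad
\ms{pos}:\ms{Y}(\alpha\A\alpha)\A\ms{Y}\alpha,\qquad
\ms{neg}:(\ms{Y}(\alpha\A\alpha)\A\alpha)\A\ms{Y}\alpha.
\]
The parameter grows at each unfolding, so no instance depends on itself.
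Yet System~F with these constructors and their projections has a
non-terminating term. That term follows Stephen Yablo's paradox
\cite{yablo93}, in which each member of an infinite list of sentences
denies all the later ones.

In this paper, we show that this pattern is the exact obstruction. We
call data types {\em coherent} if there is no infinite sequence of
instances in which each depends both positively and negatively on the
next. We prove the following results.

\begin{itemize}
\item On coherent data types, the computability closure is correct in
System~F with all constructor arguments accessible
(Theorem~\ref{thm-correct}). The converse holds as soon as recursive
occurrences contain no quantified variable (Theorem~\ref{thm-converse}).

\item If the parameters evolve independently of each other and none is
phantom, then coherence is already equivalent to the termination of
projections (Theorem~\ref{thm-mendler}). This extends Mendler's
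equivalence to nested types.

\item In that case, termination is decidable in polynomial time for one
parameter and $\Pi^0_1$-complete for two (Theorem~\ref{thm-decide}).
Hence no decidable condition can play, for all nested types, the role
that positivity plays for simple types.
\end{itemize}

We also prove that neither hypothesis of the second result can be
dropped. Without them, we have no criterion for the termination of
projections alone.

Graphs that support Yablo's paradox have been studied for Boolean
equations \cite{rabern13,dyrkolbotn26}. In that setting, an acyclic and
finitely branching graph is harmless by compactness. The graph of
$\ms{Y}$ is of this kind. Our term reaches unboundedly distant instances
by iterating a polymorphic function, an idea close to Vann McGee's use
of an iterated truth predicate \cite{mcgee85}.


\section{Terms and types}

We work in System~F {\em\`a la} Curry. We assume given a finite set of
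{\em data types} $D$, each with an arity. The {\em types} are
\[
A,B ::= \alpha \mid A\A B \mid \forall\alpha\,A \mid D A_1\ldots A_n,
\]
where $n$ is the arity of $D$. A type $D\vec A$ is an {\em instance} of
$D$. The {\em parameters} of $D$ are the first $n$ variables $\va$ of a
fixed list $\alpha_1,\alpha_2,\ldots$ Types are taken up to renaming of
bound variables, and bound variables are named apart from free ones and
from parameters. Let $\bot=\forall\gamma\,\gamma$ and $\neg A=A\A\bot$.

Each data type $D$ has finitely many {\em constructors}. A constructor
$c$ has a closed type $\tau_c=\forall\va\,(F_1\A\ldots\A F_k\A D\va)$,
and the $F_j$ are called {\em fields} of $D$. The data types and their
constructors form the {\em declarations}. Fields are arbitrary types.

We also assume given a possibly infinite set $\cF$ of {\em defined
symbols}. Each $f\in\cF$ has an arity $k$ and a closed type
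$\tau_f=\forall\vec\beta\,(A_1\A\ldots\A A_k\A A)$. {\em Terms} are the
untyped $\lambda$-terms over constructors and defined symbols. They are
typed by the usual rules for variables, symbols, abstraction,
application, generalization and instantiation.

A {\em rule} is a pair $fl_1\ldots l_k\to r$, where $k$ is the arity of
$f$ and $\FV(r)\subseteq\FV(\vec l)$. Given a set $R$ of rules, $\to$
denotes the union of $\beta$-reduction and $R$-rewriting, and $\SN$ the
set of terms having no infinite reduction. We say that $R$ {\em
terminates} if every typable term is in $\SN$.

For every constructor $c$ of $D$ and every field $F_j$ of $c$, the {\em
projection} $\pi_{c,j}:\forall\va\,(D\va\A F_j)$ has arity $1$ and the
rule $\pi_{c,j}(cx_1\ldots x_k)\to x_j$. Let $\cP$ be the set of these
rules.

Finally, let $\rhd$ be the relation given by $tu\rhd t$ and $tu\rhd u$,
and let $\leads$ be the transitive closure of ${\to}\cup{\rhd}$. It is
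stable by substitution, preserves $\SN$, and is well-founded on $\SN$.


\section{Coherent data types}

The letters $\delta,\vep$ range over the signs $+$ and $-$, multiplied as
usual. For an ordering $\le$, let $\le^+$ be $\le$ and $\le^-$ be $\ge$.

\begin{definition}[Occurrences and variance]
The relations $A\succ^\vep B$, read ``$B$ occurs in $A$ with sign
$\vep$'', and the sets of signs $V(D,i)$ are defined by simultaneous
induction:
\begin{itemize}
\item $A\succ^+A$ if $A$ is a variable or an instance;
\item $A_1\A A_2\succ^\vep B$ if $A_1\succ^{-\vep}B$ or $A_2\succ^\vep B$;
\item $\forall\gamma\,A\succ^\vep B$ if $A\succ^\vep B$;
\item $D\vec A\succ^{\delta\vep}B$ if $\delta\in V(D,i)$ and
$A_i\succ^\vep B$;
\item $\vep\in V(D,i)$ if $F\succ^\vep\alpha_i$ for some field $F$ of $D$.
\end{itemize}
The $i$-th parameter of $D$ is {\em phantom} if $V(D,i)$ is empty.
\end{definition}

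Note that $B$ may contain variables bound in $A$. If no parameter is
phantom, then every free variable of a type occurs in it with some sign.

\begin{definition}[Coherence]
The {\em dependency graph} has all instances as vertices. It has an edge
of sign $\vep$ from $D\vec S$ to $B\theta$ whenever $B$ is an instance,
$F\succ^\vep B$ for some field $F$ of $D$, and $\theta$ is a type
substitution with $\va\theta=\vec S$. The sign of a path is the product
of the signs of its edges. A {\em Yablo sequence} is an infinite sequence
of vertices $v_0,v_1,\ldots$ such that, for all $n$, there are paths of
both signs from $v_n$ to $v_{n+1}$. The declarations are {\em coherent}
if there is no Yablo sequence.
\end{definition}

Since the empty path is positive, a negative cycle gives a constant
Yablo sequence. An infinite subsequence of a Yablo sequence is a Yablo
sequence. So, if there is one, there is one made of instances of a single
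data type. In particular, {\em positive} declarations, those with no
negative path between two instances of the same data type, are coherent.

The type $\ms{Y}$ of the introduction is incoherent, although its graph
is acyclic. On the other hand, a type $\ms{M}$ with the two fields
$\alpha$ and
\[
\ms{M}(\alpha\A\alpha)\A\ms{M}(\alpha\A\alpha\A\alpha)
\]
is coherent without being positive: its graph is acyclic and no vertex
has two incoming edges.

Our converse results concern the following classes of declarations.

\begin{definition}[Rigid and separated declarations]
An occurrence $F\succ^\vep D'\vec B$ in a field $F$ of $D$ is {\em
recursive} if some path leads from an instance of $D'$ to an instance of
$D$. The declarations are {\em rigid} if, in all recursive occurrences,
$\FV(\vec B)$ contains only parameters of $D$. They are {\em separated}
if, moreover, $\FV(B_i)\subseteq\{\alpha_i\}$ for all $i$.
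\end{definition}

Ordinary polymorphic data types, where $B_i=\alpha_i$, are separated. So
are rigid declarations whose recursive data types have at most one
parameter. This includes truly nested types, with a field such as
$\ms{Bush}(\ms{Bush}\,\alpha)$.


\section{Computability}
\label{sec-comp}

In this section, we fix a set $R$ of rules and interpret coherent data
types by reducibility candidates.

\begin{definition}[Reducibility candidates]
The {\em neutral} terms are those of the form $x\vec t$, $(\lambda
x\,t)u\vec t$, or $f\vec t$ with $f\in\cF$ applied to at least as many
arguments as its arity. A {\em candidate} is a subset of $\SN$ that is
closed under reduction and contains every neutral term whose one-step
reducts it all contains. Let $\cQ$ be the set of candidates, and $P\A
Q=\{t\mid\forall u\in P,\,tu\in Q\}$.
\end{definition}

If $t$ is neutral, then $tu$ is neutral and is not a redex. Hence the
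usual properties hold, with the usual proofs \cite{girard89}. The set
$\cQ$ is a complete lattice, whose meets are intersections and whose top
is $\SN$. It is closed under $\A$. Candidates contain all variables. If
$t[u/x]\vec v\in Q$ and $u\in\SN$, then $(\lambda x\,t)u\vec v\in Q$.

For $D$ of arity $n$ and $\vec P,\vec Q\in\cQ^n$, let $\vec P\le_D\vec Q$
if $P_i\subseteq^\vep Q_i$ for all $i$ and all $\vep\in V(D,i)$. Let
$L_D$ be the set of monotone functions from $(\cQ^n,\le_D)$ to $\cQ$. It
is a complete lattice for the pointwise ordering. An {\em interpretation}
$I$ maps each instance $D\vec S$ to an element of $L_D$. A {\em
valuation} consists of a type substitution $\theta$ and a map $\rho$ from
type variables to $\cQ$. We define:
\[
\begin{array}{r@{~=~}l@{\qquad}r@{~=~}l}
\I{\alpha}^I_{\theta,\rho} & \rho(\alpha), &
\I{A\A B}^I_{\theta,\rho} & \I{A}^I_{\theta,\rho}\A\I{B}^I_{\theta,\rho},\\[2mm]
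\I{D\vec A}^I_{\theta,\rho} & I(D\vec A\theta)(\I{\vec A}^I_{\theta,\rho}), &
\I{\forall\gamma\,A}^I_{\theta,\rho} &
\bigcap_{S,P}\I{A}^I_{\theta[\gamma:=S],\rho[\gamma:=P]},
\end{array}
\]
where $S$ ranges over types and $P$ over $\cQ$. The substitution $\theta$
records which vertex of the graph is meant. By induction on $A$, the
candidate $\I{A}^I_{\theta,\rho}$ depends only on the values of the
valuation on $\FV(A)$, and
\begin{equation}
\label{eq-subst}
\I{A[B/\gamma]}^I_{\theta,\rho}=
\I{A}^I_{\theta[\gamma:=B\theta],\,\rho[\gamma:=\I{B}^I_{\theta,\rho}]}.
\end{equation}

\begin{lemma}[Monotony]
\label{lem-mon}
We have $\I{A}^I_{\theta,\rho}\subseteq^\delta\I{A}^J_{\theta,\rho'}$
provided that:
\begin{enumerate}
\item $\rho(\alpha)\subseteq^{\delta\vep}\rho'(\alpha)$ whenever
$A\succ^\vep\alpha$ and $\alpha\in\FV(A)$;
\item $I(B\theta')\le^{\delta\vep}J(B\theta')$ whenever $A\succ^\vep B$,
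$B$ is an instance, and $\theta'$ differs from $\theta$ only on variables
bound in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $A$. For a variable, this is the first hypothesis. For
$A_1\A A_2$, use the induction hypothesis on $A_1$ with $-\delta$ and on
$A_2$ with $\delta$. For $\forall\gamma\,A_1$, use it on $A_1$ after
giving $\gamma$ the same value $(S,P)$ on both sides.

For $D\vec A$, let $\vec P=\I{\vec A}^I_{\theta,\rho}$ and $\vec
Q=\I{\vec A}^J_{\theta,\rho'}$. For each $\vep\in V(D,i)$, the induction
hypothesis applies to $A_i$ with the sign $\delta\vep$. Thus $\vec
P\le_D^\delta\vec Q$. With $v=D\vec A\theta$, we get $I(v)(\vec
P)\subseteq^\delta I(v)(\vec Q)\subseteq^\delta J(v)(\vec Q)$.\qed
\end{proof}

Let $\Phi(I)(D\vec S)(\vec P)$ be the set of terms $t\in\SN$ such that,
whenever $t\to^*cu_1\ldots u_k$ for a constructor $c$ of $D$ with fields
$F_1,\ldots,F_k$, we have
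\[
u_j\in\I{F_j}^I_{[\va:=\vec S],[\va:=\vec P]}\quad\mbox{for all }j.
\]
This set is a candidate, since a neutral term is not of the form $c\vec
u$. By Lemma~\ref{lem-mon} with $I=J$, the function $\Phi(I)(D\vec S)$ is
in $L_D$. So $\Phi(I)$ is an interpretation. By the same lemma with
$\rho=\rho'$, we have for every vertex $v$:
\begin{equation}
\label{eq-phi}
\begin{array}{l}
\mbox{if }I(w)\le^{\delta\vep}J(w)
\mbox{ for each edge from }v\mbox{ to }w\mbox{ of sign }\vep,\\
\mbox{then }\Phi(I)(v)\le^\delta\Phi(J)(v).
\end{array}
\end{equation}

In general, $\Phi$ is not monotone and the graph is not well-founded. We
use the familiar device of reversing the ordering on some components. As
no single choice of components need work for the whole graph, we solve
the equations one piece at a time.

\begin{lemma}[Fixpoint]
\label{lem-fix}
If the declarations are coherent, then $\Phi$ has a fixpoint.
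\end{lemma}

\begin{proof}
By (\ref{eq-phi}), $\Phi(I)(v)$ depends only on the values of $I$ at the
successors of $v$. Call {\em partial solution} a family $(I(v))_{v\in
W}$, where $W$ is closed under successors and $I(v)=\Phi(I)(v)$ for all
$v\in W$. The union of a chain of partial solutions is a partial
solution. By Zorn's lemma, there is a maximal one. Let $W$ be its domain,
and assume that the complement $H$ of $W$ is not empty.

If every vertex of $H$ had paths of both signs within $H$ to a common
vertex, we could build a Yablo sequence. So there is $v\in H$ such that,
for every $w$, all paths from $v$ to $w$ within $H$ have the same sign
$s(w)$. Let $K$ be the set of vertices reachable from $v$ within $H$. An
edge of sign $\vep$ from $w\in K$ ends either in $W$, or in some $w'\in
K$ with $s(w')=\vep s(w)$.

Order the families indexed by $K$ by using $\le^{s(w)}$ on the component
$w$. This gives a complete lattice. Once the values on $W$ are fixed,
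$\Phi$ is monotone on it by (\ref{eq-phi}), and so has a fixpoint
\cite{tarski55}. This extends the partial solution to $W\cup K$, which
contradicts its maximality.\qed
\end{proof}


\section{Computability closure}

As in \cite{blanqui07}, we use a quasi-ordering $\ge_\cF$ on $\cF$ with a
well-founded strict part $>_\cF$, and a status, lexicographic or
multiset, for each class of its equivalence $\simeq_\cF$. Symbols in a
lexicographic class have the same arity.

\begin{figure}[ht]
\centering
\caption{Closure of $f\vec l$, where
$\tau_f=\forall\vec\beta\,(\vec A\A A)$\label{fig-cc}}
\medskip
\fbox{\begin{minipage}{11.6cm}
\centering\medskip
(arg)~ $\Gamma\vdash l_i:A_i$\qquad
(var)~ $\cfrac{x:B\in\Gamma}{\Gamma\vdash x:B}$\\[2mm]

(decomp)~ $\cfrac{\Gamma\vdash cu_1\ldots u_k:D\vec C\quad
c\mbox{ constructor of }D\mbox{ with fields }F_1,\ldots,F_k}
{\Gamma\vdash u_j:F_j[\vec C/\va]}$\\[2mm]

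(symb)~ $\cfrac{g\mbox{ is a constructor or }f>_\cF g}
{\Gamma\vdash g:\tau_g}$\\[2mm]

(call)~ $\cfrac{f\simeq_\cF g\quad
\tau_g=\forall\vec\gamma\,(\vec B\A B)\quad
\Gamma\vdash\vec u:\vec B[\vec C/\vec\gamma]\quad
\vec l~(\rhd^+)_{\mathrm{stat}_f}~\vec u}
{\Gamma\vdash g\vec u:B[\vec C/\vec\gamma]}$\\[2mm]

(app)~ $\cfrac{\Gamma\vdash u:B\A C\quad\Gamma\vdash v:B}
{\Gamma\vdash uv:C}$\\[2mm]

(lam)~ $\cfrac{\Gamma,x:B\vdash u:C\quad x\notin\FV(\vec l)}
{\Gamma\vdash\lambda x\,u:B\A C}$\\[2mm]

(inst)~ $\cfrac{\Gamma\vdash u:\forall\gamma\,B}
{\Gamma\vdash u:B[C/\gamma]}$\qquad
(gen)~ $\cfrac{\Gamma\vdash u:B\quad\gamma\notin\FV(\Gamma)\cup\vec\beta}
{\Gamma\vdash u:\forall\gamma\,B}$
\medskip
\end{minipage}}
\end{figure}

Figure~\ref{fig-cc} is a polymorphic version of the closure of
\cite{blanqui07}. The essential difference is that (decomp) has no
accessibility condition.

\begin{definition}
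A rule $f\vec l\to r$ is {\em in the closure} if $\vdash r:A$ is
derivable in Figure~\ref{fig-cc}. The closure is {\em correct} for given
declarations if, for all defined symbols, precedences and statuses, every
set of rules in the closure terminates.
\end{definition}

For instance, the rules of $\cP$ are in the closure by (arg) and
(decomp).

\begin{theorem}
\label{thm-correct}
The closure is correct for all coherent declarations.
\end{theorem}

\begin{proof}
Interpret types with a fixpoint $I$ of $\Phi$. We show that
$g\in\I{\tau_g}$ for every symbol $g$. For a constructor $c$, this follows
from $I=\Phi(I)$, since the reducts of $c\vec u$ are obtained by reducing
$\vec u$.

For $f\in\cF$ with $\tau_f=\forall\vec\beta\,(\vec A\A A)$ and $\vec
t\in\SN$, we prove that $f\vec t\in\I{A}_{\theta,\rho}$ for every
valuation such that $\vec t\in\I{\vec A}_{\theta,\rho}$. We use induction
on $(f,\vec t)$, ordered by $>_\cF$ and then by the status extension of
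$\leads$. Since $f\vec t$ is neutral, it suffices to consider its
reducts. A reduct $f\vec t'$ is covered by the induction hypothesis. Any
other reduct is $r\sigma$, with $f\vec l\to r$ a rule and $\vec t=\vec
l\sigma$.

We claim that, if $\Gamma\vdash u:B$ in the closure of $f\vec l$, then
$u\sigma'\in\I{B}_{\theta',\rho'}$. Here $(\theta',\rho')$ is any
valuation agreeing with $(\theta,\rho)$ on $\vec\beta$, and $\sigma'$ is
any substitution agreeing with $\sigma$ on $\FV(\vec l)$ such that
$x\sigma'\in\I{C}_{\theta',\rho'}$ for all $x:C\in\Gamma$. The claim is
proved by induction on the derivation.

\begin{description}
\item[\rm(arg)] We have $l_i\sigma'=t_i$ and
$\FV(A_i)\subseteq\vec\beta$.
\item[\rm(decomp)] By $I=\Phi(I)$ and (\ref{eq-subst}).
\item[\rm(symb)] By the case of constructors or the outer induction
hypothesis.
\item[\rm(call)] The terms $\vec u\sigma'$ are in the interpretations of
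their types, hence in $\SN$. They are smaller than $\vec t$, since $\rhd$
is stable by substitution. We conclude by (\ref{eq-subst}) and the outer
induction hypothesis, which holds for all valuations.
\end{description}

The other rules are those of System~F. They follow from the properties of
candidates and (\ref{eq-subst}). The claim gives
$r\sigma\in\I{A}_{\theta,\rho}$, as required.

The same induction on an ordinary typing derivation, applied to the
identity substitution, now shows that every typable term is in a
candidate.\qed
\end{proof}


\section{Incoherent data types}

We now prove the converse of Theorem~\ref{thm-correct}. The first step
turns occurrences into terms, in the spirit of Mendler's proof of
necessity \cite{mendler91}. We fix a variable $z:\bot$, which can be used
at any type. Let $B^+=B$ and $B^-=\neg B$.

\begin{definition}[Embedding]
An {\em $\vep$-embedding} of $B$ into $A$ is a pair of terms $p:B^\vep\A
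A$ and $q:B^{-\vep}\A\neg A$, typed in the environment $z:\bot$, such
that, for all terms $k$ and $b$ and with the rules $\cP$,
\[
q\,k\,(p\,b)\leads k\,b\quad\mbox{if }\vep=+,\qquad\qquad
q\,b\,(p\,k)\leads k\,b\quad\mbox{if }\vep=-.
\]
We write $A\emb^\vep B$ if there is such a pair.
\end{definition}

An $\vep$-embedding of $B$ into $A$ is also one of $B\theta$ into
$A\theta$. Moreover, embeddings compose. Let $(p,q)$ be a
$\delta$-embedding of $B$ into $A$, and $(p',q')$ an $\vep$-embedding of
$C$ into $B$. Writing $t\circ u$ for $\lambda x\,t(ux)$, a
$\delta\vep$-embedding of $C$ into $A$ is
\begin{equation}
\label{eq-compose}
(p\circ p',\,q\circ q')\quad\mbox{if }\delta=+,\qquad\qquad
(p\circ q',\,q\circ p')\quad\mbox{if }\delta=-.
\end{equation}
Indeed, in both cases, the property of $(p,q)$ leads to a term of the
form $q'y(p'x)$, to which the property of $(p',q')$ applies.

\begin{lemma}
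\label{lem-emb}
If $A\succ^\vep B$ and no free variable of $B$ is bound in $A$, then
$A\emb^\vep B$. If the declarations are rigid and there is a path of sign
$\vep$ from $v$ to $w$, two instances of the same data type, then
$v\emb^\vep w$.
\end{lemma}

\begin{proof}
We have the following embeddings, where $F_j$ is a field of a constructor
$c$ of $D$ and, in the last line, $b$ is the $j$-th argument of $c$:
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
A\emb^+A & p=\lambda b.\,b & q=\lambda k.\,k\\
A_1\A A_2\emb^+A_2 & p=\lambda b\,x.\,b & q=\lambda k\,g.\,k(gz)\\
A_1\A A_2\emb^-A_1 & p=\lambda k\,x.\,kx & q=\lambda b\,g.\,z(gb)\\
D\va\emb^+F_j & p=\lambda b.\,cz\ldots b\ldots z &
q=\lambda k\,x.\,k(\pi_{c,j}x).
\end{array}
\]
If $(p,q)$ embeds $B$ into $A$ and $\gamma\notin\FV(B)$, then $(\lambda
x.\,px,\ \lambda y\,x.\,qyx)$ embeds $B$ into $\forall\gamma\,A$ with the
same sign. The first assertion follows by composition and substitution,
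by induction on the definition of $\succ$ and $V$. One proves at the same
time that $D\va\emb^\vep\alpha_i$ whenever $\vep\in V(D,i)$.

For the second assertion, every edge of the path comes from a recursive
occurrence. By rigidity, the first assertion applies to it.\qed
\end{proof}

We write a positive embedding of $B$ into $A$ as
$(\mi{up},\mi{down})$. For a negative one $(p,q)$, we use $\mi{wrap}=p$,
of type $\neg B\A A$, and $\mi{unwrap}=\lambda s\,b.\,qbs$, of type
$A\A\neg B$. Thus
\begin{equation}
\label{eq-wrap}
\mi{down}\ k\ (\mi{up}\ b)\leads k\,b,\qquad\qquad
\mi{unwrap}\ (\mi{wrap}\ k)\ b\leads k\,b.
\end{equation}

The idea of the next two proofs is as follows. In a Yablo sequence
$(A_n)$, a term $g:\neg A_n$ can be lifted to $\neg A_{n+1}$ by
$\mi{up}$, then wrapped into $A_n$, and so passed to $g$ itself. To repeat
this, $g$ must recover the wrapped term from under an ever growing number
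of applications of $\mi{up}$. We therefore attach this number to the
argument.

\begin{theorem}
\label{thm-converse}
For rigid declarations, the closure is correct if and only if the
declarations are coherent.
\end{theorem}

\begin{proof}
Let $(A_n)$ be a Yablo sequence of instances of a single data type. By
Lemma~\ref{lem-emb}, $A_{n+1}$ embeds into $A_n$ with both signs. We index
the corresponding terms by $n$. We turn $z$ into a defined symbol without
rules, and add the symbols
\[
\ms{mark}_m:\forall\beta\,(\beta\A\beta)\ \ (m\in\mathbb{N}),\qquad
\ms{copy}:\forall\beta\gamma\,(\beta\A\gamma\A\gamma),\qquad
\ms{h}:\forall\vec\beta\,\neg A_0,
\]
where $\vec\beta=\FV(A_0)$. We define the terms
\[
\begin{array}{r@{~=~}l@{~:~}l}
\mi{lift}_n & \lambda g\,s.\,g\,(\ms{copy}\ s\ (\mi{up}_n\,s)) &
\neg A_n\A\neg A_{n+1}\\
\mi{run}_n & \lambda g.\,g\,(\ms{mark}_n(\mi{wrap}_n(\mi{lift}_n\,g))) &
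\neg\neg A_n\\
\mi{dig}_m & \mi{down}_0(\ldots(\mi{down}_{m-1}
(\lambda w.\,\mi{run}_{m+1}(\mi{unwrap}_m\,w)))) & \neg A_0
\end{array}
\]
and add to $\cP$, for all $m$, the rules
\[
\begin{array}{c}
\ms{mark}_m\,x\to x,\qquad
\ms{copy}\ (\ms{mark}_m\,x)\ y\to\ms{mark}_m\,y,\\[1mm]
\ms{h}\ (\ms{mark}_m\,x)\to\mi{dig}_m\,(\ms{mark}_m\,x).
\end{array}
\]
They are in the closure if $\ms{h}>_\cF\ms{copy}$ and $\ms{copy}$ is
greater than all the other symbols. The rule (call) is not needed.

Say that a term $g$ is {\em $n$-good} if
$g\,(\ms{mark}_m\,t)\leads\mi{run}_{m+1}(\mi{unwrap}_m\,w)$ whenever $m\ge
n$ and $t\to^*\mi{up}_n(\ldots(\mi{up}_{m-1}\,w))$. By (\ref{eq-wrap}),
$\ms{h}$ is $0$-good. Assume that $g$ is $n$-good. Then $\mi{lift}_n\,g$
is $(n+1)$-good, because
\[
\mi{lift}_n\,g\,(\ms{mark}_m\,t)\to^*
g\,(\ms{mark}_m(\mi{up}_n(\ms{mark}_m\,t))).
\]
By (\ref{eq-wrap}), $g'=\mi{unwrap}_n(\mi{wrap}_n(\mi{lift}_n\,g))$ is
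$(n+1)$-good too. Taking $m=n$ in the definition gives
$\mi{run}_n\,g\leads\mi{run}_{n+1}\,g'$. Hence the typable term
$\mi{run}_0\,\ms{h}$ is not in $\SN$.\qed
\end{proof}


\section{Termination of projections}

The previous proof uses infinitely many rules. In this section, we do
without them when the Yablo sequence is generated by a substitution.

Assume that the declarations are rigid. A {\em loop} at $D$ is a path
from $D\va$ to an instance $D\va\theta$, and $\theta$, restricted to
$\va$, is its {\em substitution}. By rigidity, the paths between
instances of $D$ are exactly the substitution instances of the loops at
$D$. In particular, loops can be concatenated.

\begin{definition}[Ambiguity]
A data type $D$ is {\em ambiguous} if two loops at $D$ have the same
substitution and opposite signs.
\end{definition}

\begin{theorem}
\label{thm-yablo}
If the declarations are rigid, no parameter is phantom, and some data
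type is ambiguous, then $\cP$ does not terminate.
\end{theorem}

\begin{proof}
Let $\theta$ be the common substitution of two loops at $D$ of opposite
signs, and $A_n=D\va\theta^n$. By Lemma~\ref{lem-emb}, $A_n$ embeds into
$A_m$ with both signs whenever $m<n$. Draw an arrow from $\alpha_i$ to
$\alpha_j$ if $\alpha_j\in\FV(\alpha_i\theta)$.

If these arrows form no cycle, then some $A_n$ is closed. So
$A_{n+1}=A_n$ and $A_n\emb^-A_n$. This is Mendler's case: with
$\omega=\lambda s.\,\mi{unwrap}\ s\ s$, we have
$\omega\,(\mi{wrap}\ \omega)\leads\omega\,(\mi{wrap}\ \omega)$.

Otherwise, after replacing $\theta$ by one of its powers, there is a
parameter $\alpha$ such that $\alpha\in\FV(\alpha\theta)$. We use it to
transmit Church numerals. Let
$N=\forall\gamma\,((\gamma\A\gamma)\A\gamma\A\gamma)$, with numerals $\bar
k$ and successor $\mi{succ}$.

\medskip\noindent{\em Dictionaries.}
Since no parameter is phantom, Lemma~\ref{lem-emb} gives signs $\delta$
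and $\vep$ such that $\alpha\theta\emb^\delta\alpha$ and
$A_1\emb^\vep\alpha$. Hence $\alpha\theta^2\emb^+\alpha$. Let $d$ be a
pair of variables having the two types, abbreviated by $\Delta$, of a
$(-\vep)$-embedding of $N$ into $\alpha$. Composing $d$ with the last two
embeddings, as in (\ref{eq-compose}), gives two pairs of terms:
\begin{itemize}
\item $d^+$, of types $\Delta\theta^2$;
\item $(\mi{ask},\mi{tell})$, of types $\neg N\A A_1$ and $N\A\neg A_1$.
\end{itemize}
Let $d_0$ be a $(-\vep)$-embedding of $N$ into $N^{-\vep}$, as given by
the first or third line of the table in Lemma~\ref{lem-emb}. Let
$d_{i+1}=d^+[d_i/d]$. Each $d_i$ is an embedding. So, once $d_i$ is
substituted for $d$, we have $\mi{tell}\ n\ (\mi{ask}\ k)\leads k\,n$.

\medskip\noindent{\em Pairing.}
Let $\mi{wrap}$ and $\mi{unwrap}$ come from $A_0\emb^-A_1$. Recall that a
term typed in the environment $z:\bot$ also has all substitution
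instances of its type. Define
\[
\begin{array}{r@{~=~}l}
\mi{pair} & \lambda d\,n\,s.\ \mi{wrap}\ (\lambda r.\ z\
(\mi{tell}\ n\ r)\ (\mi{unwrap}\ r\ s)),\\[1mm]
\mi{split} & \lambda d\,f\,m.\ \mi{unwrap}\ m\
(\mi{ask}\ (\lambda n.\ \mi{unwrap}\ m\ (\mi{wrap}\ (f\,n)))).
\end{array}
\]
Their types are $\Delta\A N\A A_2\A A_0$ and $\Delta\A(N\A\neg
A_2)\A\neg A_0$. For $m=\mi{pair}\ d_i\ n\ s$, the term $\mi{unwrap}\ m\
r$ leads both to $\mi{tell}\ n\ r$ and to $\mi{unwrap}\ r\ s$. Using the
first fact with $r=\mi{ask}(\ldots)$, and then the second with
$r=\mi{wrap}\,(f\,n)$, we get
\begin{equation}
\label{eq-split}
\mi{split}\ d_i\ f\ (\mi{pair}\ d_i\ n\ s)\leads f\,n\,s.
\end{equation}

\medskip\noindent{\em The term.}
Let $C_n=A_{2n}$, and let $\mi{Wrap}$ and $\mi{Unwrap}$ come from
$C_0\emb^-C_1$. Let $E$ be the closed type $\forall\va\,(\Delta\A\neg
C_0)$. Define
\[
\begin{array}{r@{~=~}l}
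\mi{lift} & \lambda d\,g\,s.\ \mi{split}\ d^+\
(\lambda n\,x.\ g\ (\mi{pair}\ d\ (\mi{succ}\ n)\ s))\ s,\\
\mi{run} & \lambda d\,g.\ g\ (\mi{pair}\ d\ \bar0\
(\mi{Wrap}\ (\mi{lift}\ d^+\ (\mi{lift}\ d\ g)))),\\
\mi{base} & \lambda d\,w.\ \mi{run}\ d^+\ (\mi{Unwrap}\ w),\\
\mi{step} & \lambda e\,d.\ \mi{split}\ d\ (\lambda n.\ e\ d^+),\\
h & \lambda d.\ \mi{split}\ d\ (\lambda n.\ n\ \mi{step}\ \mi{base}\ d^+).
\end{array}
\]
A function applied to $d^+$ is used at the instance $\theta^2$ of its
type, and the numeral in $h$ is instantiated at $E$. This gives
\[
\begin{array}{c}
\mi{lift}:\Delta\A\neg C_0\A\neg C_1,\qquad
\mi{run}:\Delta\A\neg\neg C_0,\\[1mm]
\mi{base}:E,\qquad\mi{step}:E\A E,\qquad h:E.
\end{array}
\]
By instantiating $\alpha$ with $N^{-\vep}$, we see that $\mi{run}\ d_0\
(h\ d_0)$ has type $\bot$.

\medskip\noindent{\em The infinite reduction.}
Let $M(i,0,w)=\mi{pair}\ d_i\ \bar0\ w$ and
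\[
M(i,k+1,w)=\mi{pair}\ d_i\ \overline{k+1}\ M(i+1,k,w).
\]
Say that $g$ is {\em $i$-good} if, for all $k$ and $w$,
\[
g\ M(i,k,w)\leads\mi{run}\ d_{i+k+2}\ (\mi{Unwrap}\ w).
\]
Let $e_k=\mi{step}^k\,\mi{base}$. By (\ref{eq-split}), $e_{k+1}\ d_i\
(\mi{pair}\ d_i\ n\ s)\leads e_k\ d_{i+1}\ s$, and $h\ d_0\ (\mi{pair}\
d_0\ \bar k\ s)\leads e_k\ d_1\ s$. Therefore
\[
h\ d_0\ M(0,k,w)\leads\mi{base}\ d_{k+1}\ w\leads
\mi{run}\ d_{k+2}\ (\mi{Unwrap}\ w),
\]
so that $h\ d_0$ is $0$-good.

If $g$ is $i$-good, then $\mi{lift}\ d_i\ g$ is $(i+1)$-good, since
(\ref{eq-split}) gives
\[
\mi{lift}\ d_i\ g\ M(i+1,k,w)\leads g\ M(i,k+1,w).
\]
Thus, by (\ref{eq-wrap}), the term $g'=\mi{Unwrap}\ (\mi{Wrap}\
(\mi{lift}\ d_{i+1}\ (\mi{lift}\ d_i\ g)))$ is $(i+2)$-good. Taking $k=0$
in the definition gives $\mi{run}\ d_i\ g\leads\mi{run}\ d_{i+2}\ g'$.
Hence $\mi{run}\ d_0\ (h\ d_0)$ is not in $\SN$.\qed
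\end{proof}

This applies to the type $\ms{Y}$ of the introduction. We now show that,
for separated declarations, ambiguity is the only source of incoherence.

\begin{lemma}
\label{lem-sep}
If separated declarations are incoherent, then some data type is
ambiguous.
\end{lemma}

\begin{proof}
Let $(D\vec S^n)_n$ be a Yablo sequence. For a loop $\varphi$ at $D$, let
$\varphi_i$ be the image of $\alpha_i$ by its substitution. By separation,
$\FV(\varphi_i)\subseteq\{\alpha_i\}$. We write $\varphi_i(S)$ for
$\varphi_i[S/\alpha_i]$. For each $n$, there are loops $\varphi^n$ and
$\psi^n$ of opposite signs such that, for all $i$,
\[
\varphi^n_i(S^n_i)=\psi^n_i(S^n_i)=S^{n+1}_i.
\]
Let $K$ be the set of all $i$ such that $\varphi_i$ is closed for some
loop $\varphi$ at $D$. By concatenation, there is a loop $\chi$ such that
$\chi_i$ is closed for all $i\in K$.

Fix $i\notin K$. Each $\varphi_i$ is a composition of $i$-th arguments of
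recursive occurrences, all of which contain $\alpha_i$. Consequently, the
size of $S^n_i$ never decreases with $n$, and every closed subexpression
of a type $\varphi_i$ is a subexpression of the declarations.

Assume that $\varphi^n_i\neq\psi^n_i$, and take an outermost position
where their symbols differ. There, one of them has $\alpha_i$, and the
other has some $B\neq\alpha_i$ with $B[S^n_i/\alpha_i]=S^n_i$. For reasons
of size, $B$ does not contain $\alpha_i$. So $S^n_i=B$ is a subexpression
of the declarations. Moreover, $S^{n+1}_i$ is strictly larger than
$S^n_i$, since one of $\varphi^n_i$ and $\psi^n_i$ contains $\alpha_i$
strictly. This can happen for only finitely many $n$.

Thus, for $n$ large enough, $\varphi^n_i=\psi^n_i$ for all $i\notin K$.
Following each of $\varphi^n$ and $\psi^n$ by $\chi$, we get two loops
with the same substitution and opposite signs.\qed
\end{proof}

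\begin{theorem}
\label{thm-mendler}
For separated declarations without phantom parameters, the following are
equivalent:
\begin{enumerate}
\item the declarations are coherent;
\item the computability closure is correct;
\item the projections $\cP$ terminate;
\item no data type is ambiguous.
\end{enumerate}
\end{theorem}

\begin{proof}
Each statement implies the next one cyclically: by
Theorem~\ref{thm-correct}, because $\cP$ is in the closure, by
Theorem~\ref{thm-yablo}, and by Lemma~\ref{lem-sep}.\qed
\end{proof}

When recursive occurrences leave the parameters unchanged, all loops have
the same substitution as the empty loop. The fourth statement is then
Mendler's positivity condition.


\section{Decidability}

For the encodings below, we regard the letters of an alphabet as distinct
data types of arity $0$. Given a word $w=x_1\ldots x_n$ and a type $S$, we
write $wS$ for $x_1\A\ldots\A x_n\A S$. We describe a data type by listing
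its fields.

\begin{theorem}
\label{thm-decide}
On separated declarations without phantom parameters, the termination of
$\cP$ is:
\begin{enumerate}
\item decidable in polynomial time if the data types having a recursive
occurrence have at most one parameter;
\item $\Pi^0_1$-complete in general, even if all arities are at most $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm-mendler}, the problem is to decide whether no data
type is ambiguous. This is a $\Pi^0_1$ property.

\medskip\noindent
1. The sets $V(D,i)$ and the signed recursive occurrences are computable
in polynomial time by iteration. These occurrences form a finite signed
graph on data types. Fix $D$, and consider the occurrences in its strongly
connected component. Suppose that one of them does not contain
$\alpha=\alpha_1$. Then some loop at $D$ ends in a closed instance. By
appending it to other loops, we see that $D$ is ambiguous if and only if
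it has a negative loop. This is a reachability problem.

Otherwise, the arguments of these occurrences belong to the monoid of
types $B$ with $\FV(B)=\{\alpha\}$, whose product is $B\cdot
C=B[C/\alpha]$ and whose unit is $\alpha$. As is well known for
first-order terms, this monoid is free. We recall the argument. By
induction on size, every element is a product of irreducible ones. Assume
that $B\cdot C=B'\cdot C'$, where $C$ and $C'$ are irreducible and $C'$ is
not larger than $C$. Every occurrence of $\alpha$ in this type lies in a
copy of $C$ and in a copy of $C'$, and the latter is inside the former.
So $C=X\cdot C'$ for some $X$, whence $C=C'$. Replacing all copies of $C$
by $\alpha$ then gives $B=B'$.

The last irreducible factor of $B$ is its smallest subexpression
$C\neq\alpha$ in the monoid whose copies cover all occurrences of
$\alpha$. So factorizations are computable in polynomial time. The
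substitutions of the positive loops at $D$, and those of the negative
ones, thus form two sets of words recognized by finite automata of
polynomial size. Their states record the current data type, the current
sign and a position in a factorization. It remains to test whether the
two automata accept a common word.

\medskip\noindent
2. We reduce from Post's correspondence problem \cite{post46}. Let
$(u_i,v_i)_{i\le m}$ be pairs of non-empty words over $\{0,1\}$, and let
$\#$ be a third letter. We declare three data types with the following
fields, for $i\le m$ and $x\in\{0,1\}$:
\[
\begin{array}{l@{:\quad}l}
\ms{T}\alpha\beta & \alpha,\quad\beta,\quad\ms{L}(\#\alpha)(\#\beta),
\quad\neg\,\ms{R}(\#\alpha)(\#\beta);\\
\ms{L}\alpha\beta & \ms{L}(u_i\alpha)(v_i\beta),\quad
\ms{T}(u_i\alpha)(v_i\beta);\\
\ms{R}\alpha\beta & \ms{R}(x\alpha)(x\beta),\quad\ms{T}(x\alpha)(x\beta).
\end{array}
\]
These declarations are separated and have no phantom parameter. The three
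types are mutually recursive, so if one is ambiguous then $\ms{T}$ is.

A loop at $\ms{T}$ is a sequence of $k$ rounds, each of them either
positive, through $\ms{L}$, or negative, through $\ms{R}$. It ends in
\[
\ms{T}\,(U_k\#\ldots U_1\#\alpha)\,(V_k\#\ldots V_1\#\beta).
\]
The pairs $(U_j,V_j)$ of positive rounds are the pairs $(u_{i_1}\ldots
u_{i_n},v_{i_1}\ldots v_{i_n})$ with $n\ge1$. Those of negative rounds are
the pairs $(w,w)$ with $w\in\{0,1\}^+$. The end point determines $k$ and
all the pairs. Hence $\ms{T}$ is ambiguous if and only if some pair is of
both kinds, that is, if and only if the instance has a solution.\qed
\end{proof}


\section{Phantom and non-separated parameters}

We finally show that each hypothesis of Theorem~\ref{thm-mendler} is
needed. In both cases, the projections terminate although the closure is
not correct.

\begin{proposition}
Let $\ms{U}$ be the only data type, with a single constructor $c$ whose
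only field is $\ms{U}(\alpha\A\alpha)\A\ms{U}(\alpha\A\alpha)$. This
declaration is separated and incoherent, and $\cP$ terminates.
\end{proposition}

\begin{proof}
There are edges of both signs from $\ms{U}S$ to $\ms{U}(S\A S)$, so the
declaration is incoherent. For termination, we take a reduced product of
finite approximations. Let $X_k=\SN$ for $k\le0$ and, for $k\ge0$,
\[
X_{k+1}=\{t\in\SN\mid\mbox{if }t\to^*cu\mbox{ then }u\in X_k\A X_k\}.
\]
These sets are candidates. For $k\ge0$, we have $c\in(X_k\A X_k)\A
X_{k+1}$ and $\pi_{c,1}\in X_{k+1}\A X_k\A X_k$.

Consider sequences of terms indexed by $k\in\mathbb{N}$, with pointwise
operations. Given candidates $(P_k)$, let $[P_k]$ be the set of sequences
$(t_k)$ such that $t_k\in P_k$ for almost all $k$. Call a set of sequences
{\em saturated} if it is included in $[\SN]$, contains $x\vec u$ for all
$\vec u\in[\SN]$, and contains $(\lambda x\,t)u\vec v$ whenever
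$u\in[\SN]$ and it contains $t[u/x]\vec v$. Each $[P_k]$ is saturated, and
saturated sets are closed under $\A$ and non-empty intersections.
Moreover,
\[
[P_k]\A[Q_k]=[P_k\A Q_k].
\]
Indeed, the inclusion $\supseteq$ is clear. If $t_k\notin P_k\A Q_k$ for
infinitely many $k$, take $u_k\in P_k$ with $t_ku_k\notin Q_k$ for these
$k$, and a variable for the others.

Now interpret types as in Section~\ref{sec-comp}, with saturated sets in
place of candidates, and with
$\I{\ms{U}A}_{\theta,\rho}=[X_{k-n}]$, where $n$ is the height of
$A\theta$. The height of $S\A S$ is that of $S$ plus one. So, by the
equation above, the constant sequences $c$ and $\pi_{c,1}$ belong to the
interpretations of their types. By the usual induction on typing
derivations, the constant sequence of any typable term is in $[\SN]$.\qed
\end{proof}

For the second hypothesis, we use a theorem of Dietrich Kuske and Markus
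Lohrey \cite{kuske10}. Given a finite automaton recognizing a binary
relation $E$ on words, it is $\Sigma^1_1$-complete to decide whether there
is an infinite sequence $w_0\,E\,w_1\,E\,w_2\ldots$, even if $E$ is the
successor relation of a tree.

\begin{proposition}
On rigid declarations without phantom parameters, the correctness of the
closure is $\Pi^1_1$-complete. Hence, for some of them, $\cP$ terminates
although they are incoherent.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm-converse}, correctness is coherence, which is a
$\Pi^1_1$ property. Let $E$ be a relation on $\Sigma^*$ as above, and
$\#\notin\Sigma$. We declare a data type $\ms{T}$ of arity $4$. A {\em
round} is a non-empty path between instances of $\ms{T}$ with no such
instance in between. We arrange that the rounds from $\ms{T}\,a\,b\,c\,d$
lead exactly to
\[
\begin{array}{l@{\quad}l}
\ms{T}\,(y'\#a)\,(\#xb)\,(\#x'c)\,(\#yd) & \mbox{with the sign }+,\\
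\ms{T}\,(y'\#xb)\,(\#a)\,(\#yd)\,(\#x'c) & \mbox{with the sign }-,
\end{array}
\]
for all $x\,E\,x'$ and $y\,E\,y'$. To this end, the first edge of a round
chooses its sign. The automaton is then run backwards, once to write $x$
and $x'$, and once to write $y$ and $y'$. This takes one auxiliary data
type of arity $4$ for each sign, run and state. All these types also have
their parameters as fields, so that none is phantom.

Call $\ms{T}\,a\,b\,c\,d$ {\em exact, with word} $x\in\Sigma^*$, if $a=xb$
and $c=d$. From such a vertex, if $x\,E\,y\,E\,y'$, rounds of both signs
lead to the same exact vertex, with word $y'$. So an infinite $E$-sequence
gives a Yablo sequence.

For the converse, let $v=\ms{T}\,a\,b\,c\,d$ be the end of a round, so
that $c$ and $d$ start with $\#$. We make two observations.

First, assume that a round from $v$ ends in an exact vertex. Comparing
its arguments gives $a=xb$ and $x'c=yd$, hence $x'=y$ and $c=d$. So $v$ is
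exact, and the two words are related by two steps of $E$.

Second, assume that paths of both signs lead from $v$ to the same
instance of $\ms{T}$. Counting the letters $\#$, we see that they have the
same number $k\ge1$ of rounds. The first argument of their end point comes
from $a$ on one path and from $b$ on the other. Erasing it up to the
$k$-th $\#$ gives $a=xb$ for some $x\in\Sigma^*$. In the same way, the
third argument gives $x'c=yd$, hence $c=d$. So $v$ is exact.

Now take a Yablo sequence of instances of a single data type. Every
negative path between them meets an instance of $\ms{T}$. Choosing such an
instance on every other one of these paths gives a Yablo sequence of
instances of $\ms{T}$. By the second observation, all its members after
the first are exact. By the first observation, the rounds joining them
form an infinite $E$-sequence.

This proves completeness. The termination of $\cP$ follows from
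coherence, and it is an arithmetical property because reduction is
finitely branching. So it is not equivalent to coherence.\qed
\end{proof}


\section{Conclusion}

For rigid data types in System~F, coherence is exactly the condition
under which the computability closure may decompose every constructor. It
is strictly weaker than positivity and strictly stronger than the absence
of negative cycles. For separated types without phantom parameters, it
also characterizes the termination of projections, which is easy to
decide with one parameter and undecidable with two.

Two questions remain. The first is to find an exact criterion for
projections alone when parameters are phantom or not separated. The
second is to treat recursive occurrences that contain quantified
variables, for which we have only proved coherence sufficient, and
parameters of higher kinds.


\end{document}
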